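# The exact exponential order of the Griffiths singularity in the random temperature Ginzburg–Landau ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ginzburg–Landau ferromagnet with Gaussian random temperature on $\mathbb Z^D$, $D\ge2$. We prove that whenever its averaged correlations decay faster than any power, the Griffiths singularity of the free energy in a real field $h\to0$ has the form $\exp[-(A+o(1))/h]$, with the same power of $h$ in every dimension. The constant $A$ is identified exactly, as the threshold of a replica partition function with a number of replicas of order $1/h$. It also governs the tail of the Lee–Yang zeros and the growth of the nonlinear susceptibilities. At high temperature $A\sim 2\pi\,3^{-3/2}g^{1/2}\tau^{3/2}/u$. These results correct the predicted form $\exp(-Ch^{-D/3})$.

## I. Introduction

By the theorem of Lee and Yang [1], the partition function of a ferromagnet vanishes only at imaginary values of the magnetic field $h$. In a pure paramagnet the zeros keep away from the origin. Griffiths [2] found that dilution closes this gap, because rare ordered regions have zeros arbitrarily near $h=0$. Later rigorous work extended his proof of non-analyticity [3] and proved infinite differentiability at high temperature [4].

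The size of the singularity has been studied mostly by other means. The diluted chain [5], cluster arguments [6,7], models on Bethe lattices and random graphs [6,8,9], and simulations [10] point to the form $\exp(-\mathrm{const}/|h|)$; see the review [11]. An instanton theory of the zeros was developed in Ref. [12]. Dotsenko [13] posed the problem at *real* field for the random temperature Ginzburg–Landau Hamiltonian. From a heuristic argument and a replica instanton calculation he obtained, for $1<D<4$, the contribution $\exp(-\mathrm{const}\cdot\tau^2u^{-1}g^{-D/6}h^{-D/3})$. We know of no proof of either form for this Hamiltonian, and of no determination of the constant.

This paper determines both the power and the constant for the lattice version of the model. For finite $\Lambda\subset\mathbb Z^D$, $D\ge2$, let

$$H_\Lambda=\sum_{x\in\Lambda}\Big[\big(D+\tfrac12(\tau-v_x)\big)\phi_x^2+\tfrac g4\phi_x^4-h\phi_x\Big]-\sum_{\{x,y\}\subset\Lambda,\ x\sim y}\phi_x\phi_y .\tag{1}$$

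This is the Hamiltonian of Ref. [13] with a discrete gradient and $\phi=0$ outside $\Lambda$. Here $g>0$, and the $v_x=\delta\tau(x)$ are independent centred Gaussians of variance $2u>0$. We write $\mathbb P,\mathbb E$ for the disorder and $\langle\cdot\rangle$ for thermal averages, which are at zero field unless a field is indicated. Put $M_S=\sum_{x\in S}\phi_x$ and

$$\zeta_\Lambda(h)=\frac{Z_\Lambda(h)}{Z_\Lambda(0)}=\langle e^{hM_\Lambda}\rangle_\Lambda=\prod_j\Big(1+\frac{h^2}{\theta_j^2}\Big),\qquad 0<\theta_1\le\theta_2\le\cdots .\tag{2}$$

The product formula follows from the Lee–Yang theorem for $\phi^4$ spins [14] and Hadamard's theorem, since $\zeta_\Lambda$ is even and of order less than 2. With limits taken along cubes, define

$$f(h)=\lim\frac{\mathbb E\ln\zeta_\Lambda(h)}{|\Lambda|},\qquad c_k=\lim\frac{\mathbb E\sum_j\theta_j^{-2k}}{|\Lambda|},\qquad N(\theta)=\lim\frac{\mathbb E\,\#\{j:\theta_j\le\theta\}}{|\Lambda|}.$$

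The last limit is understood at continuity points. The function $-f$ is the field dependent part of the quenched free energy. The constant will be expressed through

$$\Phi(\lambda,h)=\lim\frac1{|\Lambda|}\ln\mathbb E\big[\zeta_\Lambda(h)^{\lambda/h}\big],\qquad a=\sup\big\{\lambda\ge0:\ \lim_{h\downarrow0}\Phi(\lambda,h)=0\big\}.\tag{3}$$

We call the system paramagnetic if

$$\mathbb E\langle\phi_0\phi_x\rangle_{\mathbb Z^D}=O(|x|^{-q})\quad\text{for every }q.\tag{P}$$

**Theorem.** *Assume (P), and let $A=\pi a/2$. Then $0<A<\infty$, and the following hold.*

*(i) The function $f$ is $C^\infty$. Its Taylor series at $0$ is $\sum_{k\ge1}(-1)^{k-1}c_kh^{2k}/k$, and $\big(c_k/(2k)!\big)^{1/2k}\to1/A$.*

*(ii) $\theta\ln N(\theta)\to-A$ as $\theta\downarrow0$.*

*(iii) For real $h\downarrow0$,*

$$\inf_{j\ge0}\Big|f(h)-\sum_{k=1}^{j}\frac{(-1)^{k-1}c_k}{k}h^{2k}\Big|=\exp\Big[-\frac{A+o(1)}h\Big].\tag{4}$$

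*Condition (P) holds for small enough $u$ at every $\tau$ where the pure model has exponentially decaying correlations, in particular at every $\tau>0$. For fixed $g,u$ it also holds for all large $\tau$, and*

$$A=\big(1+o(1)\big)\frac{2\pi}{3^{3/2}}\,\frac{g^{1/2}\tau^{3/2}}{u}\qquad(\tau\to\infty).\tag{5}$$

Equation (4) gives a precise meaning to the off-perturbative part of the free energy: it is the part that no truncation of the power series captures. For $D=2$ it rules out a contribution of the size predicted in Ref. [13]. For $D=3$ the two powers of $h$ happen to coincide.

Section II explains the result qualitatively. Section III collects the general inequalities. The lower bound on $c_k$ is proved in Section IV and the upper bound in Section V. The theorem is deduced in Section VI.

## II. Heuristic arguments

Nothing in this section is used in the proofs.

An ordered island with total moment $\pm n$ contributes a factor $\cosh(hn)$ to the partition function, and this factor vanishes at $h=i\pi/2n$. If the most probable island of moment $n$ has probability $e^{-an}$, then $N(\theta)\approx e^{-\pi a/2\theta}$. This is the rare region argument of Refs. [6–8]. The same $a$ appears in (3). An island multiplies $\zeta^{\lambda/h}$ by about $e^{\lambda n}$, so islands proliferate in the replicated system exactly when $\lambda>a$.

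For a homogeneous island with local temperature $-\xi$, the cost per site is $(\tau+\xi)^2/4u$ and the mean-field moment per site is $(\xi/g)^{1/2}$. Their ratio is smallest at $\xi=\tau/3$, where it equals

$$a_0\tau^{3/2},\qquad a_0=\frac{4\sqrt{3g}}{9u}.\tag{6}$$

This gives (5). The relevant islands therefore have fixed depth and volume of order $1/h$. The estimate of Ref. [13] comes instead from shallow islands whose metastable minimum disappears at $\xi\sim h^{2/3}g^{1/3}$. However, the disappearance of a minimum does not make the partition function of a finite island singular.

A proof faces two difficulties. The optimal island need not be homogeneous or compact, so its shape must be left free. One must also show that many interacting islands do not collectively produce zeros closer to the origin.

## III. General inequalities and the replica free energy

Put $\sigma_x=\operatorname{sgn}\phi_x$. A *subsystem* of $(\Lambda,v)$ is a pair $(\Lambda',v')$ with $\Lambda'\subset\Lambda$ finite and $v'\le v$ on $\Lambda'$. Besides the FKG inequality for spins and the Harris inequality for the disorder, we use three known results.

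**(G)** *Griffiths–Ginibre inequalities* [15]. In nonnegative fields, products of factors $G(|\phi_x|)$ and $\sigma_xG(|\phi_x|)$, with each $G$ nonnegative and nondecreasing, have nonnegative expectations and covariances. Their expectations thus increase with the fields, the couplings, $v$ and $\Lambda$, and decrease with $g$.

**(DSS)** *The Ding–Song–Sun inequality* (Ref. [16], Corollary 1.3 and Remark 1.5). In arbitrary real fields, the covariance of $\phi_x$ and $\phi_y$ is at most the zero-field correlation $\langle\phi_x\phi_y\rangle$.

**(M)** *Monotonicity of Ursell functions.* Camia, Jiang and Newman [17] proved that $(-1)^{k-1}$ times any zero-field Ursell function of order $2k$ of an Ising ferromagnet is nondecreasing in every coupling. The Simon–Griffiths construction [14] obtains (1) as a limit of Ising ferromagnets, with convergence of all moments, and raising $v_x$ raises their couplings. Now

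$$s_k(\Lambda,v)=\sum_j\theta_j^{-2k}$$

is a positive multiple of $(-1)^{k-1}$ times the $2k$-th cumulant of $M_\Lambda$. Hence $s_k$ is superadditive in $\Lambda$, and it can only decrease on passing to a subsystem. The same monotonicity holds for $1/\theta_1=\lim_k s_k^{1/2k}$. In particular $c_k$ exists in $[0,\infty]$ and is the supremum of $\mathbb Es_k(\Lambda)/|\Lambda|$ over cubes.

We also need a bound on the spins. Fix $\alpha\ge1$; we take $\alpha=1$ except in Section VI C. Let

$$\Gamma=(2D+\alpha)(-\Delta+\alpha)^{-1},\qquad w_y=\big((v_y-\tau+\alpha)_+/g\big)^{1/2},\qquad b_x=1+(\Gamma w)_x .$$

The kernel $\Gamma$ is nonnegative and symmetric, with row sums $1+2D/\alpha$.

**Lemma 1.** *In any subsystem with fields in $[0,t]$, one has $\langle\phi_x\rangle\le t/\alpha+(\Gamma w)_x$.*

*Proof.* Put $m_x=\langle\phi_x\rangle$, and $m=0$ outside the subsystem. Integration by parts and $\langle\phi_x^3\rangle\ge m_x^3$ give

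$$(2D+\tau-v_x)m_x+gm_x^3\le t+\sum_{y\sim x}m_y .$$

If $m_x>w_x$, the left side is at least $(2D+\alpha)m_x$. So in all cases $(-\Delta+\alpha)m\le t+(2D+\alpha)w$. Apply $(-\Delta+\alpha)^{-1}$. ∎

Integrating over the field gives, for $0\le t_x\le1$ and $0\le h\le\frac12$,

$$\ln\big\langle e^{\sum t_x\phi_x}\big\rangle\le\sum t_xb_x,\qquad \langle\phi_x^{2j}\rangle_h\le C_jb_x^{2j}.\tag{7}$$

The second bound comes from adding a field $1/(2b_x)$ at $x$, since all moments are nonnegative.

In $\sum_{x\in S}(\Gamma w)_x$ the coefficients of the independent variables $w_y$ lie in $[0,1+2D/\alpha]$ and sum to $(1+2D/\alpha)|S|$. Convexity therefore gives

$$\ln\mathbb E\,e^{\lambda\sum_{x\in S}(\Gamma w)_x}\le\psi(\lambda)|S|,\qquad \psi(\lambda)=\ln\mathbb E\,e^{\lambda(1+2D/\alpha)w_0}<\infty .\tag{8}$$

For a system in a given $\Lambda$ we may set $w=0$ outside $\Lambda$. Then $\sum_\Lambda b_x^4\le C\sum_\Lambda(1+v_x^2)$.

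Finally, put

$$X_\Lambda(h)=h^{-1}\ln\zeta_\Lambda(h),\qquad Y_S(h)=h^{-1}\sup_{\Lambda\supset S}\ln\langle e^{hM_S}\rangle_\Lambda .$$

By (G) and convexity, $X_\Lambda$ is nonnegative, nondecreasing in $v$ and $h$, and superadditive in $\Lambda$. For $h\le1$ it is at most $\sum_\Lambda b_x$. Hence $f$ exists. Likewise $\Phi(\lambda,h)=\sup_\Lambda|\Lambda|^{-1}\ln\mathbb Ee^{\lambda X_\Lambda(h)}$, where $\Lambda$ runs over cubes, and $\Phi$ is finite and nondecreasing in both arguments.

## IV. Ferromagnetic islands

This section does not use (P). We fix $\lambda>0$ and take $h$ small. Constants do not depend on $h$ or on the volume. Set

$$\kappa=\frac1{20D},\qquad R=\lfloor h^{-1/(4D)}\rfloor,\qquad T_0=R^{1/4},\qquad L_0=\lceil h^{-4}\rceil .$$

### A. Small non-zero field

**Lemma 2.** *Suppose $\Phi=\Phi(\lambda,h)\ge h^{\kappa/2}$. There is $\rho\in[\Phi/2\lambda,\,C]$ such that every cube whose side is a multiple of $L_0$ satisfies*

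$$\mathbb P\big(X_\Lambda(h)\ge\rho|\Lambda|\big)\ge e^{-(\lambda\rho-\Phi+Ch)|\Lambda|}.\tag{9}$$

*Proof.* By (8) and the Cauchy–Schwarz inequality, environments with $\|v\|^2>C_1|\Lambda|$ contribute at most $e^{-|\Lambda|}$ to $\mathbb Ee^{\lambda X_\Lambda}$ if $C_1$ is large. For all other environments $X_\Lambda\le C|\Lambda|$.

Cut a large $\Lambda$ into cubes $\Lambda_i$ of side $L_0$. Switch off the cut bonds, and use (7) and Cauchy–Schwarz. When $\|v\|^2\le C_1|\Lambda|$ this gives

$$X_\Lambda-\sum_iX_{\Lambda_i}\le\frac1h\sum_{xy\ \rm cut}\langle\phi_x\phi_y\rangle_h\le\frac{C|\Lambda|}{h\sqrt{L_0}}\le Ch|\Lambda| .$$

So one small cube $\Lambda_0$ satisfies $\mathbb Ee^{\lambda X_{\Lambda_0}}\ge e^{(\Phi-Ch)|\Lambda_0|}$.

Split this expectation according to the integer part of $X_{\Lambda_0}$, which takes at most $C|\Lambda_0|$ relevant values. One of these values, $\rho|\Lambda_0|$, gives (9) for $\Lambda_0$. A probability is at most 1, so $\rho\ge\Phi/2\lambda$. Independence and superadditivity extend (9) to larger cubes. ∎

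### B. Zero field

We now replace the field by a sparse rigid framework. Call $v$ an *$n$-island* on $\Lambda$ if

$$\theta_1\le\pi/2n\qquad\text{and}\qquad X_\Lambda(h^2)\ge n .$$

By (M) and (G) this property is increasing in $v$. For a fixed constant $C_1$, call $v$ *tame* if $\|v\|^2\le C_1|\Lambda|$ and $\sum_x(v_x+T_0)_-^2\le|\Lambda|/R$.

**Lemma 3.** *Let $\Lambda=[0,L)^D$ with $h^{-4}\le L\le h^{-8}$. Suppose that $v$ is tame, $n\ge h^\kappa|\Lambda|$, and $X_\Lambda(h)\ge n+h^\kappa|\Lambda|$. Then there is a nonnegative integer vector $e$, with $\|e\|^2\le CR^{-1/2}|\Lambda|$, such that $v+e$ is an $n$-island.*

*Proof.* **The framework.** The hyperplanes on which some coordinate is divisible by $R$ cut $\Lambda$ into cells. Let $W$ consist of these hyperplanes together with every cell that contains a site with $v_x>h^{-1/2}$. There are at most $C_1h|\Lambda|$ such cells, so $|W|\le C|\Lambda|/R$. Since $D\ge2$, the set $W$ is connected.

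In each remaining cell $Q$, (7) gives

$$\max_{x\in Q}\sum_{y\in Q}\langle\phi_x\phi_y\rangle_Q\le\chi:=Ch^{-3/4}.$$

By (DSS), the same bound holds for the covariances in $Q$ under any boundary values and fields.

For $T\in[T_0,2T_0]$, let $v^T=\max(v,\tau)+T$ on $W$ and $v^T=v$ elsewhere. Put $e=\lceil(\tau-v)_++2T_0\rceil$ on $W$ and $e=0$ elsewhere. Then $v^T\le v+e$, and tameness gives $\|e\|^2\le CR^{-1/2}|\Lambda|$. It suffices to show that some $v^T$ is an $n$-island.

**Rigidity.** Work in the environment $v^T$ at zero field. Conditioning on the other spins multiplies the density of $|\phi_x|$ by a hyperbolic cosine, which is increasing. So for $x\in W$, the event $|\phi_x|<\frac12(T/g)^{1/2}$ is no more likely than for an isolated site. Its probability is therefore at most $e^{-cT}$.

Given all the absolute values, the signs form an Ising ferromagnet with couplings $|\phi_x\phi_y|$. Two neighbours then disagree with probability at most $e^{-2|\phi_x\phi_y|}$. Let $\Omega=\{\phi_x\ge1\text{ for all }x\in W\}$. A union bound shows that $\Omega\cup(-\Omega)$ has probability at least $1-C|\Lambda|e^{-cT_0}\ge1-h/2$. Let $\nu_T$ be the measure conditioned on $\Omega$. It satisfies the FKG inequality.

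**The mean.** Let $F(\phi_W)$ be the zero-field conditional expectation of $M_\Lambda$ given the spins on $W$. It does not depend on $T$. It is nonnegative on $\Omega$, and $0\le\partial F/\partial\phi_x\le1+2D\chi$.

Compare the $W$-marginal of $\nu_T$ with that of the original system, which has environment $v$ and field $h$. The ratio of their densities is proportional to

$$1_\Omega\exp\Big[\tfrac12\sum_{x\in W}(v_x^T-v_x)\phi_x^2-hM_W-\sum_Q\ln\frac{Z_Q(h\mid\phi_W)}{Z_Q(0\mid\phi_W)}\Big].$$

On $\Omega$, each partial derivative of the exponent is at least $T-h-2Dh\chi>0$. The ratio is therefore increasing, and FKG gives

$$\nu_T(M_\Lambda)=\nu_T(F)\ge\langle F\rangle_{v,h}\ge\langle M_\Lambda\rangle_{v,h}-h\chi|\Lambda|\ge X_\Lambda(h)-Ch^{1/4}|\Lambda|.\tag{10}$$

**The variance.** The function $\frac12(1+2D\chi)\sum_W\phi_x^2-F$ is increasing on $\Omega$. By FKG its covariance with $F$ is nonnegative, so

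$$\operatorname{Var}_{\nu_T}M_\Lambda\le\chi|\Lambda|+\operatorname{Var}_{\nu_T}F\le\chi|\Lambda|+(1+2D\chi)\frac{d}{dT}\nu_T(F).$$

By (7), $0\le\nu_T(F)\le CT_0^{1/2}|\Lambda|$ on the whole interval $[T_0,2T_0]$. We can thus choose $T$ at which the derivative is at most $C|\Lambda|$. Put $m=\nu_T(M_\Lambda)$. Chebyshev's inequality and rigidity show that, in the unconditioned system,

$$\big||M_\Lambda|-m\big|\le h|\Lambda|\quad\text{with probability at least }1-h.\tag{11}$$

**The zero.** Put $d=\frac12h^\kappa|\Lambda|$, so that $m-d\ge n$ by (10). By (11) and symmetry,

$$X_\Lambda(h^2)\ge m-h|\Lambda|-h^{-2}\ln4\ge n .$$

Now let $\theta=\pi/[2(m-d)]\le\pi/2n$. On the event in (11),

$$\pi/2+ch^\kappa T_0^{-1/2}\le\theta|M_\Lambda|\le\pi,$$

and hence $\cos\theta M_\Lambda\le-h^{1/2}$. Therefore $\zeta_\Lambda(i\theta)\le-h^{1/2}(1-h)+h<0$, which forces $\theta_1<\theta$. ∎

**Proposition 4.**

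*(a) If $\lambda<a$, then $\Phi(\lambda,h)\le2h^{\kappa/2}$ for all small $h$.*

*(b) If $\lambda>a$, then $\liminf_k\big(c_k/(2k)!\big)^{1/2k}\ge2/(\pi\lambda)$.*

*Proof.* Suppose $\Phi=\Phi(\lambda,h)\ge h^{\kappa/2}$. Take $\rho$ from Lemma 2, and a cube of side $L\le h^{-8}$ divisible by $L_0$.

At least half of the probability in (9) comes from tame environments. Indeed, that probability is at least $e^{-C|\Lambda|}$, so the first tameness condition removes at most a quarter of it when $C_1$ is large. Failure of the second condition is a decreasing event, of probability at most $1/4$ by Markov's inequality. By Harris's inequality it too removes at most a quarter.

Apply Lemma 3 with $n=(\rho-h^\kappa)|\Lambda|$. The number of possible vectors $e$ is at most $\exp(CR^{-1/4}|\Lambda|)$, so a single $e$ works for a corresponding fraction of these environments. Translating a tame $v$ by $e$ lowers the Gaussian density by at most a factor $\exp(CR^{-1/4}|\Lambda|)$. Consequently

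$$\mathbb P(v\text{ is an }n\text{-island})\ge\exp\big[-\lambda n+(\Phi-Ch^\kappa)|\Lambda|\big].\tag{12}$$

(a) An $n$-island has $X_\Lambda(h^2)\ge n$, so (12) gives $\Phi(\lambda,h^2)\ge\Phi(\lambda,h)-Ch^\kappa$. Suppose $\Phi(\lambda,h)>2h^{\kappa/2}$ at one sufficiently small $h$. Iteration gives $\Phi(\lambda,h^{2^i})\ge h^{\kappa/2}$ for all $i$. This is impossible when $\lambda<a$.

(b) Now $\Phi$, and hence $\rho$, is bounded away from zero uniformly in $h$. Take $h=k^{-1/(6D)}$. Choose the multiple $L$ of $L_0$, of order $h^{-6}$, so that $n=(1+o(1))2k/\lambda$. By (M) and (12),

$$c_k\ge|\Lambda|^{-1}(2n/\pi)^{2k}e^{-\lambda n}.$$

Stirling's formula completes the proof. ∎

## V. Zero-free regions

### A. Islands of arbitrary shape

The definition of $\Phi$ involves only cubes. The next lemma shows that no other shape does better. The idea is to scatter translates of a given shape at low density.

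**Lemma 5.** *If $\lambda<a$ and $h$ is small, then $\ln\mathbb Ee^{\lambda Y_S(h)}\le h^{\kappa/5}|S|$ for every finite $S$.*

*Proof.* Fix $\lambda'\in(\lambda,a)$ and a finite $V\supset S$. For $S'\subset S$ put

$$\mathcal G_\lambda(S')=\ln\mathbb E\,\langle e^{hM_{S'}}\rangle_V^{\lambda/h}.$$

By Lemma 1, $\langle e^{hM_S}\rangle_V\le\langle e^{hM_{S'}}\rangle_V\exp(h\sum_{S\setminus S'}b_x)$. Hölder's inequality and (8) then give

$$\mathcal G_\lambda(S)\le\mathcal G_{\lambda'}(S')+C|S\setminus S'|.$$

Select each $z\in\mathbb Z^D$ independently with probability $\eta/|S|$, where $\eta=h^{\kappa/4}$. For a selected $z$, let $S_z\subset S$ consist of the $x$ such that $x+z$ lies in no other selected translate of $S$. On average $|S\setminus S_z|\le\eta|S|$.

The sets $S_z+z$ are disjoint. So (G) gives

$$\zeta_\Lambda(h)\ge\prod_z\langle e^{hM_{S_z+z}}\rangle_{V+z},$$

where the product runs over selected $z$ with $V+z\subset\Lambda$. Every factor is increasing in $v$. Harris's inequality therefore gives $\ln\mathbb Ee^{\lambda'X_\Lambda}\ge\sum_z\mathcal G_{\lambda'}(S_z)$.

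Average over the selection and let $\Lambda$ grow. The mean of $\mathcal G_{\lambda'}(S_z)$ is then seen to be at most $\Phi(\lambda',h)|S|/\eta$. By Proposition 4(a),

$$\mathcal G_\lambda(S)\le\big(\Phi(\lambda',h)/\eta+C\eta\big)|S|\le Ch^{\kappa/4}|S|.$$

Let $V\uparrow\mathbb Z^D$. ∎

### B. Cluster criterion

We use the Fortuin–Kasteleyn representation of the $\phi^4$ model; see Ref. [18]. Given $\phi$, open each bond with $\phi_x\phi_y>0$ independently with probability $1-e^{-2\phi_x\phi_y}$. Write $\mathbf P,\mathbf E$ for the joint law of spins and bonds. Given $|\phi|$ and the bonds, the clusters carry independent uniform signs. The *mass* of a set $U$ is $\|U\|=\sum_U|\phi_x|$.

Fix $\varepsilon\in(0,1)$ and put $K=4/\varepsilon$. Tile $\mathbb Z^D$ by *blocks* of side $L$. For a block $B$, let $\mathcal C$ be the union of the clusters that meet $B$. Let $J$ be the number of blocks that meet $B\cup\mathcal C$ or are adjacent to it. Define $n(B)$ as the least integer $n\ge1$ such that

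$$\mathbf E\big[K^J;\ \|\mathcal C\|>n\big]\le1/K\quad\text{in every subsystem of }(\mathbb Z^D,v).\tag{13}$$

The following induction on ratios of partition functions is in the spirit of Dobrushin's method [19]. The monotonicity (M) is what makes the constant $\pi/2$ sharp.

**Lemma 6.** *Let $\Lambda$ be a finite union of blocks with $n(B)\le n$, and let $\theta_*=(1-\varepsilon)\pi/2n$. Every subsystem $(\Lambda',v')$ of $(\Lambda,v)$ has $\theta_1>\theta_*$. Moreover $\zeta_{\Lambda'}(i\theta)\ge K^{-1}\zeta_{\Lambda'\setminus B}(i\theta)$ for every block $B$ and every $\theta\in[0,\theta_*]$.*

*Proof.* We use induction on the number of blocks that meet $\Lambda'$. Let $B$ be one of them.

Condition on $\mathcal C$, on the bonds inside it, and on $|\phi|$ inside it. A closed bond has weight $e^{-|\phi_x\phi_y|}$. The spins outside $\mathcal C$ therefore follow the Gibbs measure on $\Lambda'\setminus\mathcal C$, multiplied by factors $e^{-\eta_y|\phi_y|}$, $\eta_y\ge0$, at the neighbours of $\mathcal C$.

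Each such factor is a positive mixture of functions $e^{-t\phi_y^2}$ with $t\ge0$. So the outside is a mixture of subsystems $\Sigma=(\Lambda'\setminus\mathcal C,v'')$, in which $v''\le v'$ and $v''=v'$ away from the neighbours of $\mathcal C$. Including the mixing variables in $\mathbf E$, we obtain

$$\zeta_{\Lambda'}(i\theta)=\mathbf E\Big[\zeta_\Sigma(i\theta)\prod_{\text{clusters }U\subset\mathcal C}\cos(\theta\|U\|)\Big].\tag{14}$$

By induction, all subsystems of $\Lambda'\setminus B$ have $\theta_1>\theta_*$. For them $\zeta(i\theta)=\exp(-\sum_ks_k\theta^{2k}/k)$, and by (M) this increases on passing to a subsystem.

The system $\Sigma$ is a subsystem of $\Lambda'\setminus B$. In turn, $\Lambda'$ with the $J$ blocks removed is a subsystem of $\Sigma$. Applying the induction hypothesis $J-1$ times gives

$$1\le\zeta_\Sigma(i\theta)/\zeta_{\Lambda'\setminus B}(i\theta)\le K^J .$$

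If $\|\mathcal C\|\le n$, the product in (14) is at least $\cos(\theta\|\mathcal C\|)\ge\sin(\pi\varepsilon/2)\ge\varepsilon$. Hence, by (13),

$$\zeta_{\Lambda'}(i\theta)/\zeta_{\Lambda'\setminus B}(i\theta)\ge\varepsilon(1-1/K)-1/K\ge1/K .$$

This holds for all $\theta\in[0,\theta_*]$, so $\Lambda'$ has no zero in that range. ∎

Order the blocks $B_i$ of a large cube by increasing $n(B_i)$, and let $\Lambda_i$ be the union of the first $i$. Lemma 6 gives

$$\sum_k\frac{s_k(\Lambda_i)-s_k(\Lambda_{i-1})}k\Big(\frac{(1-\varepsilon)\pi}{2n(B_i)}\Big)^{2k}\le\ln K .$$

By (M) every term is nonnegative, so each term separately is at most $\ln K$. Summing over $i$ and averaging, we get

$$c_k\le k\ln K\ \mathbb E\Big(\frac{2n(B)}{(1-\varepsilon)\pi}\Big)^{2k}.\tag{15}$$

### C. Coarse graining

It remains to estimate the tail of $n(B)$. Subdivide the blocks into *boxes* of side $\ell\ge2$. Two boxes are adjacent if they touch, even at a corner. Choose $\gamma=\gamma(D)\ge1$ such that at most $\gamma^k$ connected sets of $k$ boxes contain a given box.

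For a box $Q$, let $Q^+$ be the concentric cube of side $3\ell$. Let $\varrho_x=\langle|\phi_x|\rangle_{\{x\}}$, which is at least $c(1+|\tau-v_x|)^{-1/2}$. Put

$$\delta_Q=\sum_{x\in Q}\ \sum_{y\in\partial_{\rm in}Q^+}\langle\phi_x\phi_y\rangle_{Q^+}/\varrho_x .$$

Given $\delta_*>0$ and $b_*\ge1$, call $Q$ *good* if $\delta_Q\le\delta_*$ and $b_y\le b_*$ on the outer boundary of $Q^+$. Otherwise call it *bad*. With any $\lambda'>0$, define

$$p_1=\mathbb P(\delta_Q>\delta_*),\qquad p_2=(5\ell)^De^{-\lambda'(b_*-1)+\psi(\lambda')},$$

$$p=\big(4\max(p_1,p_2)\big)^{1/(2\cdot5^D)},\qquad\delta=(3Db_*\delta_*)^{1/(2\cdot5^D)}.$$

We assume $p,\delta<1$. Then, for any $k$ given boxes,

$$\mathbb P(\text{all are bad})\le p^k.\tag{16}$$

For any $G$ given good boxes, and in any subsystem,

$$\mathbf P(\mathcal C\text{ meets all of them})\le C_B\,\delta^{2G},\tag{17}$$

where $C_B$ does not depend on $G$, on the environment or on the subsystem.

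To prove (16), keep only the boxes in the most populated residue class modulo 5. If all $j$ of these are bad, at least half of them fail the same condition. The first condition is independent between these boxes. For the second, choose an offending site for each box and apply (8) with Markov's inequality. This gives the bound $2^j\max(p_1,p_2)^{j/2}$.

To prove (17), discard the boundedly many boxes for which $Q^+$ meets $B$. Again keep one residue class, say $Q_1,\dots,Q_j$. For $x_i\in Q_i$, the independence of the cluster signs gives

$$\mathbf P(x_1,\dots,x_j\in\mathcal C)\le\sum_{E\subset B}\Big\langle\prod_{x\in E}\sigma_x\prod_i\sigma_{x_i}\Big\rangle .$$

Condition on the spins outside the cubes $Q_i^+$. This makes the cubes independent, with boundary fields $\eta$. By FKG and (G), the conditional mean of $\sigma_x$ is bounded in modulus by its mean in the full system $(Q^+,v)$ with fields $|\eta|$. By (G) and (DSS), that mean satisfies

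$$\langle\sigma_x\rangle^{|\eta|}_{Q^+}\le\langle\phi_x\rangle^{|\eta|}_{Q^+}/\varrho_x\le\sum_y\langle\phi_x\phi_y\rangle_{Q^+}|\eta_y|/\varrho_x .$$

Summing over the $x_i$ gives at most $2^{|B|}(D\delta_*)^j\max\langle\prod_i|\phi_{y_i}|\rangle$, where $y_i$ ranges over the outer boundary of $Q_i^+$. Finally, (7) gives

$$\Big\langle\prod_i\phi_{y_i}^2\Big\rangle\le(2b_*^2)^j\big\langle e^{\sum_i\phi_{y_i}/b_*}\big\rangle\le(2eb_*^2)^j .$$

This proves (17).

**Proposition 7.** *Let $\beta,h\in(0,1]$, and suppose that $\lambda_1=(1-\varepsilon)\lambda-\beta\ln(e\gamma)$ is positive. Assume that*

$$\ln\mathbb Ee^{\lambda Y_S(h)}\le\ell^{-D}|S|\ \text{ for all finite }S,\qquad\delta\le\frac{\varepsilon h}{16\cdot3^D\gamma},\qquad4\gamma\sqrt p\le e^{-\lambda/\beta}.\tag{18}$$

*Then (P) holds, with exponential decay, and*

$$\limsup_k\big(c_k/(2k)!\big)^{1/2k}\le\frac2{\pi(1-\varepsilon)\lambda_1},\qquad a\ge(1-\varepsilon)\lambda_1 .\tag{19}$$

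*Proof.* Consider connected sets $\mathcal T$ of $k$ boxes that contain a fixed box of $B$. Let $\mathcal E_n$ be the event that the following two statements hold.

1. Every such $\mathcal T$ with $k>\beta n$ has at least $k/2$ good boxes.
2. Every such $\mathcal T$ with $k\le\beta n$ has $Y_{\mathcal T}(h)\le(1-\varepsilon)n$.

By (16), (18) and Markov's inequality,

$$\mathbb P(\mathcal E_n^c)\le\sum_{k>\beta n}(2\gamma\sqrt p)^k+\sum_{k\le\beta n}(e\gamma)^ke^{-(1-\varepsilon)\lambda n}\le4e^{-\lambda_1n}.$$

We show that $\mathcal E_n$ implies (13) for all large $n$, provided $L$ is large.

Among the boxes that are bad or meet $B\cup\mathcal C$, take the connected component containing $B$, and call it the *hull*. On $\mathcal E_n$ the hull is finite. Its good boxes outside $B$ meet $\mathcal C$, and all boxes on its outer boundary are good. If it has $k$ boxes, then $J\le C_D(k\ell/L+1)$. To see this, cut a walk around a spanning tree of the hull into pieces of $L/\ell$ steps. Choose $L$ so large that $K^J\le Ce^{\varepsilon hk/8}$.

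By (17) and statement 1, hulls with $k>\beta n$ contribute to (13) at most

$$C\sum_{k>\beta n}(2\gamma\delta)^k,$$

which tends to zero as $n\to\infty$.

Now let $\mathcal T$ be a possible hull with $k\le\beta n$ boxes, $G$ of them good. At most $|B|$ clusters meet $B$. Hence

$$e^{hY_{\mathcal T}(h)}\ge\mathbf E\prod_{\text{clusters }U}\cosh(h\|U\cap\mathcal T\|)\ge2^{-|B|}e^{hn}\,\mathbf P(\mathcal C\subset\mathcal T,\ \|\mathcal C\|>n).$$

Use statement 2, and take the geometric mean of the resulting bound with (17):

$$\mathbf P(\text{hull}=\mathcal T,\ \|\mathcal C\|>n)\le C\delta^Ge^{-\varepsilon hn/2}.$$

To sum over $\mathcal T$, declare the bad boxes open and each good box open independently with probability $\delta$. The open cluster of the fixed box equals $\mathcal T$ with probability $\delta^G(1-\delta)^{|\partial\mathcal T|}$. These probabilities sum to at most 1, and $|\partial\mathcal T|\le3^Dn$. Therefore

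$$\sum_{\mathcal T}\delta^G\le(1-\delta)^{-3^Dn}\le e^{\varepsilon hn/8}.$$

Including the factor $K^J$, the small hulls contribute at most $Ce^{-\varepsilon hn/4}$. This proves (13).

We have shown that $\mathbb P(n(B)>n)\le Ce^{-\lambda_1n}$. It follows that $\mathbb E\,n(B)^{2k}\le C(2k)!\,\lambda_1^{-2k}$, and (15) gives the first part of (19). Proposition 4(b) then gives the second part.

The estimates for large hulls also show that $\mathbb E\,\mathbf P(0\leftrightarrow x)\le Ce^{-c|x|}$, uniformly in the volume. Since $\langle\phi_0\phi_x\rangle=\mathbf E[|\phi_0\phi_x|;0\leftrightarrow x]$, the Cauchy–Schwarz inequality with (7) and (8) gives (P) with exponential decay. ∎

## VI. Explicit form of the singularity

### A. The constant is finite and positive

Consider the pure model with $\tau-v_x\equiv-\xi$, and let $\xi\to\infty$. Given the other spins, $|\phi_x|\ge(1-\varepsilon)(\xi/g)^{1/2}$ with probability tending to 1, uniformly in those spins. Given $|\phi|$, the open bonds dominate independent bonds of probability $\tanh|\phi_x\phi_y|$. The clusters therefore dominate site–bond percolation with both densities close to 1.

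For large $\xi$, a large cube thus contains a cluster of mass at least $(1-\varepsilon)^2(\xi/g)^{1/2}|\Lambda|$ with probability at least $1/2$. Hence $\liminf X_\Lambda(h)/|\Lambda|\ge(1-\varepsilon)^2(\xi/g)^{1/2}$ for every $h>0$. Restricting the average in (3) to the event $\{v_x\ge\tau+\xi\text{ for all }x\in\Lambda\}$ gives

$$a\le\frac{-\ln\mathbb P(v_0\ge\tau+\xi)}{(1-\varepsilon)^2(\xi/g)^{1/2}}<\infty .\tag{20}$$

Next take $h=1$, $\varepsilon=\frac12$ and $\beta=\lambda/(4\ln(e\gamma))$ in Proposition 7. By (7) and (8), the first condition in (18) holds for small enough $\lambda$. The other two conditions say only that $\delta$ and $p$ are below constants depending on $D$. So this finite-size criterion implies both (P) and $a>0$.

Conversely, assume (P). Take $b_*=\ell$, $\lambda'=1$ and $\delta_*=\ell^{-q}$, with any fixed $q$. The probability that $\min_Q\varrho_x<1/\ell$ tends to zero as $\ell\to\infty$. Markov's inequality and (P) then give $p_1\to0$, and clearly $p_2\to0$. Thus

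$$p\to0,\ \text{ with }\delta\text{ smaller than any prescribed power of }1/\ell.\tag{21}$$

In particular $a>0$.

Suppose instead that the pure model has exponentially decaying correlations. By (G), comparison with $g=0$ shows that this is so for all $\tau>0$. Fix a large $\ell$ for which $\delta$ and $p_2$ are small, uniformly in $u\le1$, and for which the pure value of $\delta_Q$ is below $\delta_*/2$. By continuity, $p_1\to0$ as $u\to0$. The finite-size criterion then proves (P) for weak disorder.

### B. Taylor coefficients, zeros and real field

Assume (P), and fix $\lambda<a$ and small $\varepsilon,\beta$. Take $h=\ell^{-5D/\kappa}$. By Lemma 5 and (21), all the conditions (18) hold for large $\ell$. Let $\varepsilon,\beta\to0$ and $\lambda\uparrow a$ in (19), and combine the result with Proposition 4(b). This gives

$$c_k=\Big(\frac{2k}{eA}\Big)^{2k}e^{o(k)}.\tag{22}$$

Consider the measures $\mu_\Lambda=|\Lambda|^{-1}\mathbb E\sum_j\theta_j^{-2}\delta_{\theta_j^{-2}}$ on $[0,\infty)$. Their moments converge to the finite numbers $c_k$. Every limit point $\mu$ satisfies

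$$f(h)=\int t^{-1}\ln(1+h^2t)\,\mu(dt),\qquad c_k=\int t^{k-1}\mu(dt).\tag{23}$$

The first identity determines $\mu$, because $f'(h)/2h$ is a Stieltjes transform. So $\mu_\Lambda\to\mu$, the function $N$ exists, and $c_k=\int\theta^{-2k}dN(\theta)$ for $k\ge2$. Differentiation under the integral in (23) proves (i).

For (ii), the inequality $N(\theta)\le c_k\theta^{2k}$ with $2k\approx A/\theta$ gives the upper bound.

For the lower bound, put $\theta_0=A/2k$, so that $c_k=\theta_0^{-2k}e^{-2k+o(k)}$. Bound the part of $\int\theta^{-2k}dN$ over $\theta<\theta_0/x$ when $x>1$, or over $\theta>\theta_0/x$ when $x<1$, by the moment of index $\lceil xk\rceil$. By (22), this part is at most

$$\theta_0^{-2k}e^{2k(\ln x-x)+o(k)}.$$

Since $\ln x-x<-1$ for $x\ne1$, it is negligible. Hence $N((1+\varepsilon)\theta_0)\ge\frac12((1-\varepsilon)\theta_0)^{2k}c_k$ for large $k$. Letting $\varepsilon\to0$ proves (ii).

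For (iii), the remainder of $\ln(1+y)$ after $j$ terms is $(-1)^j\int_0^ys^j(1+s)^{-1}ds$. Its sign does not depend on $y$, so no cancellation occurs in (23). The error in (4) is at most $c_{j+1}h^{2j+2}$, and $2j\approx A/h$ gives the upper bound.

When $y\ge1$, the modulus of the remainder is at least $\ln[(1+y)/2]$, whatever $j$ is. The error is therefore at least $c(\varepsilon)N((1-\varepsilon)h)$ for every $j$. Together with (ii), this proves (4).

### C. High temperature

Fix $g,u$ and let $\tau\to\infty$. Taking $\xi=\tau/3$ in (20) gives $a\le(1+o(1))a_0\tau^{3/2}$.

For the opposite bound we apply Proposition 7 with

$$\alpha=\varepsilon\tau,\quad\lambda=\lambda'=(1-\varepsilon)^{5/2}a_0\tau^{3/2},\quad h=1/\tau,\quad\beta=1,$$

$$\ell=5^{D+1},\quad b_*=\tau^{1/4},\quad\delta_*=\tau^{1-\ell}.$$

The elementary minimization behind (6) gives $v_0^2/4u\ge a_0((1-\varepsilon)\tau)^{3/2}w_0$. So for large $\tau$,

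$$\lambda(1+2D/\alpha)w_0\le(1-\varepsilon/2)\,v_0^2/4u .$$

Also $w_0=0$ unless $v_0>(1-\varepsilon)\tau$. It follows that $\psi(\lambda)\le e^{-c\tau^2}$. By Lemma 1 and (8),

$$\ln\mathbb Ee^{\lambda Y_S(h)}\le\big(\lambda h/\alpha+\psi(\lambda)\big)|S|=o(1)|S|,$$

which is the first condition in (18).

If $|v_x|\le\tau/2$ throughout $Q^+$, comparison with $g=0$ gives $\langle\phi_x\phi_y\rangle_{Q^+}\le(C/\tau)^{|x-y|}$. In that case also $\varrho_x\ge c\tau^{-1/2}$, so $\delta_Q\le\delta_*$. Hence

$$p_1\le e^{-c\tau^2},\qquad p_2\le e^{-c\tau^{7/4}},\qquad\delta\le\tau^{-2}.$$

The other two conditions in (18) follow.

Thus (P) holds for all large $\tau$. Letting $\varepsilon\to0$ in (19) gives $a\ge(1-o(1))a_0\tau^{3/2}$. Since $\pi a_0/2=2\pi\,3^{-3/2}g^{1/2}/u$, this proves (5) and completes the proof of the theorem. ∎

## VII. Conclusions

In the paramagnetic random temperature Ginzburg–Landau model on $\mathbb Z^D$, $D\ge2$, the off-perturbative part of the free energy is $\exp[-(A+o(1))/h]$. The same constant $A$ controls the density of Lee–Yang zeros and the divergence of the Taylor series. The replica idea of Ref. [13] survives in the exact formula (3). The relevant number of replicas is of order $1/h$, rather than $h^{-2/3}$, and no saddle-point ansatz is needed.

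Some questions are not addressed here. We work at fixed lattice spacing and take no continuum limit, and (5) is an asymptotic formula in that setting. We have shown that (P) is equivalent to a finite-size criterion, and have verified it at weak disorder and at high temperature. We have not shown that it holds all the way down to the quenched critical point. The behaviour of $A$ near that point, and the prefactor in (4), are also left open.

## References

[1] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[2] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[3] A. Sütő, J. Phys. A **15**, L749 (1982).

[4] H. von Dreifus, A. Klein and J. F. Perez, Commun. Math. Phys. **170**, 21 (1995).

[5] M. Wortis, Phys. Rev. B **10**, 4665 (1974).

[6] A. B. Harris, Phys. Rev. B **12**, 203 (1975).

[7] Y. Imry, Phys. Rev. B **15**, 4448 (1977).

[8] A. J. Bray and D. Huifang, Phys. Rev. B **40**, 6980 (1989).

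[9] C. Laumann, A. Scardicchio and S. L. Sondhi, arXiv:0712.3540.

[10] J. J. Ruiz-Lorenzo, arXiv:cond-mat/9607091.

[11] T. Vojta, J. Phys. A **39**, R143 (2006).

[12] J. L. Cardy and A. J. McKane, Nucl. Phys. B **257**, 383 (1985).

[13] V. S. Dotsenko, *Griffiths singularity in the random Ising ferromagnet*, arXiv:cond-mat/0505233.

[14] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).

[15] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory* (Princeton, 1974), Ch. VIII.

[16] J. Ding, J. Song and R. Sun, *A new correlation inequality for Ising models with external fields*, arXiv:2107.09243.

[17] F. Camia, J. Jiang and C. M. Newman, *Monotonicity of Ursell functions in the Ising model*, arXiv:2207.12247, Theorem 1; corrected proof in the Erratum, arXiv:2611.09151.

[18] T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo, *The supercritical phase of the $\varphi^4$ model is well behaved*, arXiv:2501.05353.

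[19] R. L. Dobrushin, *Estimates of semi-invariants for the Ising model at low temperatures*, Amer. Math. Soc. Transl. Ser. 2, **177**, 59 (1996).
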